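\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newenvironment{proof}{\noindent{\bf Proof.}}{\Punkt\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf\boldmath #1}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\wt}{\widetilde}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{center}
{\Large\bf Operator seminorms and the continuity of\\[2mm]
algebra actions on analytic vectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

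\begin{abstract}\noindent
Let $E$ be a sequentially complete proto-Banach module for a connected
Lie group~$G$. Gl\"ockner showed that the algebra $\cA(G)$ of
superdecaying analytic functions acts jointly continuously on the
analytic vectors of~$E$ if $E$ has the countable neighbourhood property,
and also if the Lie algebra of~$G$ is compact. We give a short proof of
both assertions by means of operator seminorms. In the second case it
shows in addition that $\cA(G)$ is locally m-convex. We also give direct
proofs of three companion results, and an example with $G$ the circle in
which $\cA(G)\times E\to E^\omega$ is discontinuous.
\end{abstract}
{\footnotesize{\em Classification}: 22E45, 46A13 (Primary);
22D15, 46H05, 46H25.}

\section*{Introduction and statement of results}
Let $G$ be a finite-dimensional real Lie group with left Haar
measure~$dy$. Let $E$ be a topological $G$-module, that is, a Hausdorff
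complex locally convex space with a continuous linear action
$(g,v)\mapsto\pi(g)v=:\pi_v(g)$. This note is about the joint continuity
of
\[
\Pi(\gamma,v):=\int_G\gamma(y)\,\pi(y)v\,dy .
\]
Its purpose is to simplify the proof of the main result of Gl\"ockner's
paper~\cite{Glo}, which consists of Propositions~C and~D there. We keep
his lettering and begin with these two.

A continuous seminorm $p$ on~$E$ is \emph{$G$-continuous} if the action
is continuous as a map $G\times(E,p)\to(E,p)$. If such seminorms define
the topology, $E$ is \emph{proto-Banach}.

\head{The algebra $\cA(G)$ and analytic vectors}\par\smallskip\noindent
Suppose that $G$ is connected and $G\sub G_\C$. Take a basis
$(V_n)_{n\in\N}$ of open, connected, symmetric, relatively compact
identity neighbourhoods in~$G_\C$ with $\overline{V_{n+1}}\sub V_n$.
Let $E_n$ consist of the $v\in E$ for which $\pi_v$ extends to a
holomorphic map $\wt\pi_v\colon GV_n\to E$, with the topology of compact
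convergence of the maps~$\wt\pi_v$. The space of \emph{analytic vectors}
is the locally convex direct limit $E^\omega=\bigcup_nE_n$. It does not
depend on the choice of~$(V_n)$, since any two bases refine each other.
As a set, it consists of the vectors with real analytic orbit map
\cite[\S3.1]{GKS}.

Write $d(g)$ for the distance from $g$ to~$1$ in a left invariant
Riemannian metric. Let $\cR(G)$ be the space of continuous functions
$\gamma\colon G\to\C$ for which all the norms
$\|\gamma\|_N:=\sup|\gamma|e^{Nd}$, $N\in\N_0$, are finite. With the
action $(\lambda(g)\gamma)(x):=\gamma(g^{-1}x)$, it is a proto-Banach
$G$-module and a Fr\'echet space \cite[Proposition~4.1]{GKS}. One sets
$\cA_n(G):=\cR(G)_n$ and $\cA(G):=\cR(G)^\omega$.

Joint continuity of the action of $\cA(G)$ was asserted in
\cite[Proposition~4.6]{GKS}. Gl\"ockner pointed out that the argument
only covers the steps $\cA_n(G)\times E$, and settled two cases. In the
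first, $E$ has the \emph{countable neighbourhood property}: for any
continuous seminorms $p_1,p_2,\ldots$ there are a continuous
seminorm~$p$ and numbers $a_n>0$ with $p_n\leq a_np$.

\head{Proposition C.} \emph{Assume that $G$ is connected, $G\sub G_\C$,
and $E$ is sequentially complete and proto-Banach. If $E$ has the
countable neighbourhood property $($for instance, if it is normable$)$,
then $\Pi\colon\cA(G)\times E\to E^\omega$ is continuous, and so
$E^\omega$ is a topological $\cA(G)$-module.}\medskip

In the second case the Lie algebra $L(G)$ is \emph{compact}: it has an
inner product preserved by all $e^{\ad x}$, $x\in L(G)$.

\head{Proposition D.} \emph{Assume that $G$ is connected, $G\sub G_\C$,
and $L(G)$ is compact. Then $\Pi\colon\cA(G)\times E^\omega\to E^\omega$
is continuous whenever $E$ is sequentially complete and proto-Banach.
Hence $(\cA(G),*)$ is a topological algebra. It is even locally
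m-convex, i.e., its topology is defined by submultiplicative
seminorms.}\medskip

The last assertion is not in~\cite{Glo}. For general criteria for local
m-convexity of direct limits, which are relevant when $G$ is compact or
abelian, see \cite{AN} and~\cite{HW}.

\head{Remark 1.} Continuity of a bilinear map cannot be tested on the
steps of a direct limit, but continuity of a seminorm can. We therefore
choose the seminorm for the variable~$v$ first, and let $\alpha(\gamma)$
be the operator seminorm of $\Pi(\gamma,\cdot)$. One inequality then
bounds $\alpha$ on each step. This replaces the construction of
$0$-neighbourhoods in~\cite{Glo}, including the double series used for
Proposition~D. Moreover, we treat $\cA(G)$ like any other space of
analytic vectors and take suprema over~$V_n$ itself. As a result we need
neither the model of $\cA_n(G)$ as a space of scalar holomorphic
functions \cite[Lemma~4.3]{GKS}, nor the comparison of norms attached to
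different compact sets \cite[Lemmas~4.7, 4.8]{Glo}, nor differentiation
of parameter-dependent integrals \cite[Lemmas~1.8, 4.10]{Glo}. No result
of~\cite{Glo} is used.

\head{Remark 2.} Some ingredients come from earlier work. That
intertwining operators preserve the steps $E_n$, which underlies
Lemma~\ref{left}, is observed in~\cite[\S3.1]{GKS}; see also
\cite[\S4.3]{GKS}. It was Gl\"ockner's idea to prove Proposition~D with
conjugation-invariant~$V_n$, and to place a product in the step given by
the smaller of the two indices. Our Lemmas~\ref{left} and~\ref{right}
are variants of the estimates behind \cite[Lemmas~4.11, 4.13]{Glo}. We
know of no earlier proof of Propositions~C and~D besides the original
one. The recent continuity result \cite[Proposition~A.2]{GK} concerns a
different algebra, whose elements decay doubly exponentially.

\head{Companion results}\par\smallskip\noindent
The other three lettered propositions of~\cite{Glo} have short proofs as
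well. In the first two, $G$ is an arbitrary Lie group, and $E^\infty$ is
the space of vectors with smooth orbit map, topologized as a subspace of
$C^\infty(G,E)$.

\head{Proposition A.} \emph{Let a non-compact $G$ act on
$E=C^\infty(G)$ by left translation. Then $\Pi$ is discontinuous both as
a map $C_c^\infty(G)\times E\to E$ and as a map
$C_c^\infty(G)\times E^\infty\to E^\infty$.}

\head{Proposition B.} \emph{Let $E$ be proto-Banach. Suppose that $E$ is
sequentially complete, or that its metrizable compact subsets have
relatively compact convex hulls. Then
$\Pi\colon C_c^\infty(G)\times E\to E^\infty$ is continuous, so that
both $E$ and $E^\infty$ are topological $C_c^\infty(G)$-modules.}

\head{Proposition E.} \emph{Let $G\neq\{1\}$ be connected with
$G\sub G_\C$, and let $E$ be a Fr\'echet space of infinite dimension.
Then the direct limits of the spaces $\cA_n(G)\times E$ as a topological
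space and as a locally convex space are different.}\medskip

Sections~\ref{prel}--\ref{secD} contain the complete proof of
Propositions~C and~D. The companion results follow in
Sections~\ref{secAB} and~\ref{secE}. Section~\ref{secex} shows that the
countable neighbourhood property cannot be omitted from Proposition~C,
even for compact~$G$. This answers part~(a) of the Problem in~\cite{Glo}
in the negative.

\head{Notation.} $\cO(M,F)$ is the space of holomorphic maps $M\to F$
with the topology of compact convergence. In
Sections~\ref{prel}--\ref{secD}, $G$ is connected, $G\sub G_\C$, and $E$
is sequentially complete and proto-Banach.

\section{Preliminaries for Propositions C and D}\label{prel}
\begin{numba}\label{facts}
We use three classical facts. The first two are already needed to
define~$\Pi$. Let $F$ be a sequentially complete locally convex space.
\begin{itemize}
\item[(a)] Each locally bounded submultiplicative function
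$G\to[0,\infty[$ is bounded by some $Ce^{cd}$, and $e^{-\ell d}$ is
integrable for large~$\ell$ (see \cite[p.\,75]{Gar} or
\cite[Lemmas~3.1, 3.2]{GKL}).
\item[(b)] If $f\colon G\to F$ is continuous and $\int q\circ f<\infty$
for all continuous seminorms~$q$, then the weak integral $\int f$ exists
in~$F$. It commutes with continuous linear maps, and
$q(\int f)\leq\int q\circ f$.
\item[(c)] $\cO(M,F)$ is sequentially complete for $M\sub G_\C$ open.
This is Weierstrass' theorem \cite[Proposition~6.5]{BS}.
\end{itemize}
\end{numba}

\begin{numba}
For a $G$-continuous seminorm $p$ on~$E$, put
\[
w_p(g):=\sup_{p(v)\leq1}p(\pi(g)v),\qquad
p^*(\gamma):=\int_G|\gamma(y)|\,w_p(y)\,dy .
\]
The function $w_p$ is locally bounded, submultiplicative and lower
semicontinuous. By~(a), $p^*$ is a continuous seminorm on $\cR(G)$.
By~(b) and left invariance of~$dy$, the map $\Pi$ is defined on
$\cR(G)\times E$ and satisfies
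\begin{equation}\label{basic}
p(\Pi(\gamma,v))\leq p^*(\gamma)\,p(v),\qquad
\pi(g)\Pi(\gamma,v)=\Pi(\lambda(g)\gamma,v).
\end{equation}
For $E=\cR(G)$, the map $\Pi$ is convolution. Applying $\Pi(\cdot,v)$ to
$\gamma*\eta=\int\gamma(y)\lambda(y)\eta\,dy$ gives the module law
$\Pi(\gamma*\eta,v)=\Pi(\gamma,\Pi(\eta,v))$.
\end{numba}

\begin{numba}
A holomorphic map on the connected set $GV_n$ is determined by its values
on~$G$. Therefore
\begin{equation}\label{equiv}
\wt\pi_v(gz)=\pi(g)\wt\pi_v(z)\qquad(v\in E_n,\ g\in G,\ z\in GV_n).
\end{equation}
Let $E_n^b$ be the space of $v\in E_n$ for which $\wt\pi_v(V_n)$ is
bounded. For $v\in E_n^b$ and a continuous seminorm $p$ on~$E$, put
\[
\|v\|_{n,p}:=\sup_{z\in V_n}p(\wt\pi_v(z))\;\geq\;p(v).
\]
As $V_{n+1}$ is relatively compact in~$V_n$, we have
$E_n\sub E_{n+1}^b$, and $\|\cdot\|_{n+1,p}$ is continuous on~$E_n$. In
particular $E^\omega=\bigcup_nE_n^b$, and the inclusion $E^\omega\to E$
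is continuous. All this, and the next lemma, applies to $E=\cR(G)$, where
we write $\cA_n^b(G)$ for~$E_n^b$.
\end{numba}

\begin{la}\label{test}
A seminorm $r$ on $E^\omega$ is continuous if and only if there are
continuous seminorms $p_n$ on~$E$ such that
\begin{equation}\label{dom}
r\leq\|\cdot\|_{n,p_n}\quad\mbox{on $E_n^b$, for all $n\in\N$.}
\end{equation}
The $p_n$ can then be taken $G$-continuous, with
$p_1\leq p_2\leq\cdots$.
\end{la}
\begin{proof}
If (\ref{dom}) holds, then $r\leq\|\cdot\|_{n+1,p_{n+1}}$ on~$E_n$. So
$r$ is continuous on each step, and hence on~$E^\omega$.

For the converse, note that positive multiples and finite maxima of
$G$-continuous seminorms are $G$-continuous. Given~$n$, there are thus a
$G$-continuous~$p$ and a compact set $K\sub GV_n$ with
$r(v)\leq\sup_Kp\circ\wt\pi_v$ for $v\in E_n$. Cover $K$ by finitely many
sets $g_iV_n$. By~(\ref{equiv}), any $G$-continuous
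$p_n\geq\max_iw_p(g_i)\,p$ will do, and we may choose it
$\geq p_{n-1}$.
\end{proof}

\begin{la}\label{left}
If $\gamma\in\cA_n^b(G)$ and $v\in E$, then $\Pi(\gamma,v)\in E_n^b$, and
\[
\|\Pi(\gamma,v)\|_{n,p}\leq\|\gamma\|_{n,p^*}\,p(v)
\quad\mbox{for each $G$-continuous $p$.}
\]
\end{la}
\begin{proof}
By~(\ref{basic}), $\Pi(\cdot,v)\colon\cR(G)\to E$ is continuous, linear
and equivariant. So $z\mapsto\Pi(\wt\lambda_\gamma(z),v)$ is holomorphic
on $GV_n$ and extends the orbit map of $\Pi(\gamma,v)$. Now apply the
inequality in~(\ref{basic}) for each $z\in V_n$.
\end{proof}

\section{Proof of Proposition C}\label{secC}
Given a continuous seminorm $r$ on~$E^\omega$, take $G$-continuous $p_n$
satisfying~(\ref{dom}). By hypothesis, $p_n\leq a_np$ for a single
continuous seminorm~$p$. Define
\[
\alpha(\gamma):=\sup_{p(v)\leq1}r(\Pi(\gamma,v))\qquad(\gamma\in\cA(G)).
\]
Lemma~\ref{left} gives $\alpha\leq a_n\|\cdot\|_{n,p_n^*}$ on
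$\cA_n^b(G)$. Hence $\alpha$ is a finite seminorm, and it is continuous
by Lemma~\ref{test}. Since $r(\Pi(\gamma,v))\leq\alpha(\gamma)p(v)$, the
map $\Pi$ is continuous on $\cA(G)\times E$, and therefore on
$\cA(G)\times E^\omega$.\Punkt

\section{Proof of Proposition D}\label{secD}
As $G$ is connected, the given inner product extends to an
$\Ad(G)$-invariant hermitian inner product on $L(G)_\C$. With
$\varepsilon>0$ small, we use the basis
$V_n:=\exp\{x\in L(G)_\C\colon|x|<\varepsilon/n\}$. Then
$y^{-1}V_ny=V_n$ for $y\in G$, and Lemma~\ref{left} acquires a
counterpart in the other variable.

\begin{la}\label{right}
If $\gamma\in\cR(G)$ and $v\in E_n^b$, then $\Pi(\gamma,v)\in E_n^b$, and
\[
\|\Pi(\gamma,v)\|_{n,p}\leq p^*(\gamma)\,\|v\|_{n,p}
\quad\mbox{for each $G$-continuous $p$.}
\]
\end{la}
\begin{proof}
Since $GV_ny=GV_n$, the formula $f_y(z):=\wt\pi_v(zy)$ defines a
continuous map $G\to\cO(GV_n,E)$, $y\mapsto f_y$. For $g\in G$ and
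$z\in V_n$, (\ref{equiv}) yields
\begin{equation}\label{conj}
p(f_y(gz))=p\bigl(\pi(gy)\wt\pi_v(y^{-1}zy)\bigr)
\leq w_p(gy)\,\|v\|_{n,p}.
\end{equation}
Here $w_p(gy)\leq w_p(g)w_p(y)$, and each compact subset of $GV_n$ is
covered by finitely many sets~$gV_n$. So $f:=\int\gamma(y)f_y\,dy$ exists
in $\cO(GV_n,E)$, by \ref{facts}\,(b) and~(c). On~$G$, it is the orbit
map of $\Pi(\gamma,v)$. The inequality follows by integrating
(\ref{conj}), with $g=1$, against~$|\gamma|$.
\end{proof}

Let $r$ be a continuous seminorm on~$E^\omega$, and take $G$-continuous
seminorms $p_1\leq p_2\leq\cdots$ satisfying~(\ref{dom}). Let $s$ be the
\emph{largest} seminorm on $E^\omega$ which satisfies (\ref{dom}) with
these~$p_n$, namely the pointwise supremum of all of them. Then
$r\leq s$, and $s$ is continuous by Lemma~\ref{test}. Put
$q_m:=\max\{p_1^*,\ldots,p_m^*\}$.

Let $\gamma\in\cA_m^b(G)$, $v\in E_n^b$ and $k:=\min\{m,n\}$.
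Lemma~\ref{left} (if $k=m$) or Lemma~\ref{right} (if $k=n$) shows that
$\Pi(\gamma,v)\in E_k^b$ and
\[
s(\Pi(\gamma,v))\leq\|\Pi(\gamma,v)\|_{k,p_k}
\leq\|\gamma\|_{m,p_k^*}\|v\|_{n,p_k}
\leq\|\gamma\|_{m,q_m}\|v\|_{n,p_n}.
\]
This holds for all~$n$. Thus, for every $c>\|\gamma\|_{m,q_m}$, the
seminorm $c^{-1}s(\Pi(\gamma,\cdot))$ satisfies~(\ref{dom}), and so is
$\leq s$ by maximality. In other words,
\[
\alpha(\gamma):=\sup_{s(v)\leq1}s(\Pi(\gamma,v))\;\leq\;
\|\gamma\|_{m,q_m}\qquad(\gamma\in\cA_m^b(G),\ m\in\N).
\]
By Lemma~\ref{test}, $\alpha$ is a continuous seminorm on $\cA(G)$. Now
\begin{equation}\label{final}
r(\Pi(\gamma,v))\leq s(\Pi(\gamma,v))\leq\alpha(\gamma)\,s(v)
\end{equation}
shows that $\Pi\colon\cA(G)\times E^\omega\to E^\omega$ is continuous.

Taking $E=\cR(G)$ gives the continuity of convolution on $\cA(G)$. In
this case (\ref{final}) and associativity imply
$\alpha(\gamma*\eta)\leq\alpha(\gamma)\alpha(\eta)$. Hence
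$\max\{s,\alpha\}$ is a continuous submultiplicative seminorm which
dominates~$r$. (This last step is a standard device for m-convex
algebras; cf.~\cite{Mic}.)\Punkt

\section{Proofs of Propositions A and B}\label{secAB}
{\bf Proof of Proposition A.} The argument is the usual one with
supports; cf.\ \cite[Proposition~7.1]{BG}. Each $\eta\in C^\infty(G)$ is
a smooth vector, and the derivatives of its orbit map are those of
$\eta(g^{-1}x)$ with respect to~$g$. If either map were continuous, there
would be continuous seminorms $\alpha$ on $C_c^\infty(G)$ and $s$
on~$E^\infty$ with
\[
\Bigl|\int_G\gamma(y)\eta(y^{-1})\,dy\Bigr|=|\Pi(\gamma,\eta)(1)|
\leq\alpha(\gamma)s(\eta).
\]
Now $s(\eta)$ is bounded in terms of finitely many derivatives of
$(g,x)\mapsto\eta(g^{-1}x)$ on a compact set $K\times K$. As $G$ is not
compact, there is a test function $\eta\neq0$ whose support misses
$K^{-1}K$. Then $s(\eta)=0$, although the integral is positive for
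$\gamma(y):=\overline{\eta(y^{-1})}$.\Punkt\medskip

\noindent{\bf Proof of Proposition B.} Either hypothesis ensures that the
weak integral $\Pi(\gamma,v)$ exists for $\gamma\in C_c^\infty(G)$
(see~\cite{Voi}), and (\ref{basic}) holds for such~$\gamma$. Let
$\kappa\colon O\to G$ be the inverse of a chart. For a
multi-index~$\beta$, put
$\gamma_t^\beta(y):=\partial_t^\beta\bigl(\gamma(\kappa(t)^{-1}y)\bigr)$.
This is smooth in $(t,y)$. For $t$ in a compact set $T\sub O$, it is
supported in $\kappa(T)\supp\gamma$. So $\gamma_t^\beta$ is continuous
in~$t$, and its difference quotients converge, uniformly in~$y$ and hence
for each~$p^*$. By~(\ref{basic}), $u:=\Pi(\gamma,v)$ is a smooth vector
with $\partial^\beta(\pi_u\circ\kappa)(t)=\Pi(\gamma_t^\beta,v)$, and
\[
\sup_{t\in T}p\bigl(\partial^\beta(\pi_u\circ\kappa)(t)\bigr)
\leq\Bigl(\,\sup_{t\in T}p^*(\gamma_t^\beta)\Bigr)\,p(v)
\]
for $G$-continuous~$p$. The seminorms on the left define the topology
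of~$E^\infty$. The bracket on the right is a seminorm in~$\gamma$. By the
chain rule, it is continuous on the test functions supported in any given
compact set, and therefore on $C_c^\infty(G)$.\Punkt

\section{Proof of Proposition E}\label{secE}
We use Nelson's theorem~\cite{Nel} in the form recorded in
\cite[\S3.1]{GKS}: analytic vectors are dense in each proto-Banach
Fr\'echet $G$-module. The next lemma is \cite[Lemma~7.4]{Glo}, and the
idea of creating a pole is taken from there.

\begin{la}\label{grow}
$\cA_n(G)\neq\cA(G)$ for each $n\in\N$.
\end{la}
\begin{proof}
Suppose that $\cA_n(G)=\cA(G)$. By density in $\cR(G)$, this space
contains a non-constant~$\gamma$. The function
$h(z):=\wt\lambda_\gamma(z)(1)$ is holomorphic on $GV_n$, and
$h(g)=\gamma(g^{-1})$ on~$G$. As $|\gamma|$ attains its supremum, the
maximum principle provides $z_0\in GV_n$ with $|h(z_0)|>\|\gamma\|_0$.
After rescaling, $h(z_0)=1$ and $\|\gamma\|_0<\theta<1$ for
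some~$\theta$.

For large $m\geq n$ we have $\|\wt\lambda_\gamma(z)\|_0\leq\theta$
on~$V_m$, hence on $GV_m$ by~(\ref{equiv}). Pointwise multiplication in
$\cR(G)$ satisfies $\|\xi\zeta\|_N\leq\|\xi\|_0\|\zeta\|_N$. So
$\sum_{k\geq1}(\wt\lambda_\gamma)^k$ converges in $\cO(GV_m,\cR(G))$. Its
sum extends the orbit map of $\eta:=\gamma/(1-\gamma)$, whence
$\eta\in\cA(G)=\cA_n(G)$. The identity
$\wt\lambda_\eta(z)(1)\cdot(1-h(z))=h(z)$ holds on~$G$, hence on $GV_n$.
At $z_0$ it reads $0=1$.
\end{proof}

The following construction is modelled on those of Yamasaki~\cite{Yam}
and \cite[Proposition~7.1]{Glo}. It needs neither regularity of the
direct limit nor the Montel property. Pick
$\gamma_n\in\cA(G)\setminus\cA_n(G)$, and a basis $(U_n)_{n\in\N}$ of
closed $0$-neighbourhoods in~$E$. No $U_n$ is compact, so each contains a
sequence $(v_{n,k})_{k\in\N}$ without cluster point in~$E$. Consider
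\[
Z:=\bigcup_{n\in\N}Z_n,\qquad
Z_n:=\{(\gamma_n/k,\,v_{n,k})\colon k\in\N\}.
\]
If $Z_n$ meets $\cA_m(G)\times E$, then $n<m$ and $Z_n$ is a closed
subset of that space. Thus $Z$ is closed in the topological direct limit,
and $(0,0)\notin Z$.

On the other hand, let $W$ be a $0$-neighbourhood in the locally convex
direct limit. It contains $\{0\}\times U_n$ for some~$n$, and
$(\gamma_n/k,0)$ for this~$n$ and large~$k$. So $W+W$ meets~$Z$. Hence
$(0,0)$ lies in the closure of~$Z$ for the locally convex
topology.\Punkt

\section{A discontinuous action for the circle group}\label{secex}
Let $G\sub\C^\times$ be the unit circle with Haar measure of mass~$1$,
and take $V_n:=\{e^\zeta\colon|\zeta|<2/n\}$. Let $E$ be the Fr\'echet
space of complex double sequences $x=(x_{k,j})_{k,j\in\N}$ with
\[
p_n(x):=\sum_{k,j}e^{nj}|x_{k,j}|<\infty\quad\mbox{for all $n\in\N$.}
\]
The action $\pi(z)x:=(z^kx_{k,j})$ is isometric and strongly continuous
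for each~$p_n$, so $E$ is proto-Banach. We claim that
\emph{$\Pi\colon\cA(G)\times E\to E^\omega$ is discontinuous}.

For $x\in E_n$, the identity theorem gives $\wt\pi_x(z)=(z^kx_{k,j})$ on
$GV_n$. Since $2\sqrt{kj}\leq nj+k/n$, we obtain
\[
r(x):=\sum_{k,j}e^{2\sqrt{kj}}|x_{k,j}|
\leq p_n\bigl(\wt\pi_x(e^{1/n})\bigr).
\]
So $r$ is a continuous seminorm on~$E^\omega$. If $\Pi$ were continuous,
we would have $r(\Pi(\gamma,x))\leq\alpha(\gamma)p_N(x)$ for some
$N\geq2$ and some seminorm $\alpha$ on $\cA(G)$. The function
$\gamma(z):=\sum_{k\geq1}e^{-k/N^2}z^{-k}$ belongs to $\cA(G)$, as its
orbit map is a power series with radius of convergence $e^{1/N^2}$. It
multiplies the unit vector with index $(k,j)$ by $e^{-k/N^2}$. Taking
$k=N^2j$ gives $e^{(2N-1)j}\leq\alpha(\gamma)e^{Nj}$ for all~$j$, which
is impossible.\Punkt

\end{document}
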